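\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\conv{\mathrm{conv}}
\def\aff{\mathrm{aff}}
\def\lin{\mathrm{lin}}
\def\vol{\mathrm{Vol}}
\def\Int{\mathrm{Int}}
\def\fcone{\mathrm{fcone}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Slices, projections and Ehrhart polynomials without higher integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu Liu proved that the Ehrhart coefficients of a $k$-integral polytope are volumes of projections in degrees at most $k$, and sums over lattice slices in higher degrees. We remove the higher integrality hypothesis. For any integral polytope $P$ in general position, which can always be arranged by a change of lattice basis, the lower coefficients are weighted volumes of projections, and the higher ones are $k$th differences of sums over the lattice slices of dilates of $P$. If $P$ is also $(k-1)$-integral, Liu's formula holds unchanged for all dilation factors prime to the indices of the $k$-faces; for $k=1$ this covers every integral polytope. Finally, we find all linear slice formulas for the higher coefficients under every choice of integrality conditions. This determines the least number of dilates needed, and which of Liu's conditions each of these coefficients requires.
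\end{abstract}

\maketitle

\section{Introduction}

Let $V=\R^D$, with the lattice $\Lambda=\Z^D$. We call a polytope {\it integral} if its vertices lie in $\Lambda$, and {\it rational} if they lie in $\Q^D$. For a rational polytope $F$, let $\lin(F)$ be the linear subspace parallel to its affine hull, let $\Lambda_F=\Lambda\cap\lin(F)$, and let $\vol(F)$ be the volume for which a fundamental domain of $\Lambda_F$ has volume $1$. The map $\pi_k:V\to\R^k$ keeps the first $k$ coordinates. For $y\in\R^k$, the {\it slice of $P$ over $y$} is $P_y=P\cap\pi_k^{-1}(y)$.

By Ehrhart's theorem (see \cite[Section 4.6]{stanley}), every rational polytope $Q$ satisfies
$$i(Q,m):=\#(mQ\cap\Lambda)=\sum_{r=0}^{\dim Q}c_r(Q;m)\,m^r,$$
where $c_r(Q;\cdot)$ is a periodic function on $\Z$, whose period divides $N$ if $NQ$ is integral. For integral $Q$ we just write $c_r(Q)$, and then $c_0(Q)=1$. For empty $Q$ all these quantities are $0$.

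\begin{defn}
A polytope $P$ of dimension $d\ge k$ is {\it in $k$-general position} if, for all $\ell\le k$, the map $\pi_\ell$ is injective on every $\ell$-face. Suppose that $P$ is also integral. The {\it index} of an $\ell$-face $F$ is $[\Z^\ell:\pi_\ell(\Lambda_F)]$, and $N_\ell(P)$ is the least common multiple of the indices of the $\ell$-faces. We say $P$ is {\it $k$-integral} if $N_1(P)=\dots=N_k(P)=1$.
\end{defn}

These two classes were introduced by Liu \cite{liu}. Extending her results on cyclic and lattice-face polytopes \cite{cyclic,latticeface}, she proved \cite[Theorem 1.3]{liu} that a $k$-integral polytope satisfies
\begin{equation}\label{Liu}
i(P,m)=m^k\sum_{y\in\pi_k(P)\cap\Z^k}\bigl(i(P_y,m)-1\bigr)+i(\pi_k(P),m),
\end{equation}
and that $i(\pi_k(P),m)=\sum_{j\le k}\vol(\pi_j(P))m^j$. She also proved \cite[Theorem 1.5]{liu} that for $0<k<d$ the volume of $P$ is the sum of the volumes of its lattice slices, assuming only that $P$ is $(k-1)$-integral and in $k$-general position.

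General position is a mild condition: every integral $d$-polytope is in $d$-general position after a change of lattice basis (Remark \ref{basis}). Higher integrality is very restrictive. For instance, a polytope of dimension at least $3$ with a smooth vertex is not $2$-integral in any basis \cite{LTTZ}. The purpose of this paper is to remove this condition. For the projections, we need a weight.

\begin{defn}\label{density}
Let $P$ be integral and in $k$-general position, with $k\ge1$ and $N=N_k(P)$. Remove from $\pi_k(P)$ the images of all faces of dimension less than $k$. The connected components of what remains are the {\it chambers}. A {\it block} is a translate of $\{0,\dots,N-1\}^k$ by an integer vector. Given a chamber $\sigma$, choose a positive integer $s$ and a block $B\subset s\sigma$, and put
$$\tau(\sigma)=N^{-k}\sum_{y\in B}c_0((sP)_y;1),\qquad W_k(P)=\sum_\sigma\tau(\sigma)\vol(\sigma).$$
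\end{defn}

We will see that $\tau(\sigma)$ does not depend on $s$ or $B$, and that it equals $1$ if all $k$-faces above $\sigma$ have index $1$. Thus $W_k(P)$ is a weighted volume of $\pi_k(P)$. Let $S(j,k)$ denote the Stirling numbers of the second kind. Our main result is the following.

\begin{thm}\label{main}
Let $1\le k\le d\le D$, and let $P\subset V$ be a $d$-dimensional integral polytope in $k$-general position. Then $c_j(P)=W_j(P)$ for $1\le j\le k$, and
\begin{equation}\label{high}
c_j(P)=\frac{1}{k!\,S(j,k)}\sum_{s=0}^k(-1)^{k-s}\binom ks\sum_{y\in\Z^k}c_{j-k}((sP)_y;1)
\end{equation}
for $k\le j\le d$. Moreover, for every positive integer $m$ prime to $N_k(P)$,
\begin{equation}\label{count}
\sum_{s=0}^k(-1)^{k-s}\binom ks\Bigl(i(sP,m)-m^k\sum_{y\in\Z^k}i((sP)_y,m)\Bigr)=0.
\end{equation}
\end{thm}

For $k=d=D$, formula \eqref{high} is the classical expression of the volume as a $d$th difference of lattice point counts. A version of \eqref{count} for all rational polytopes, in any position and for any $m$, is given in Proposition \ref{compare}.

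Our second theorem says that \eqref{Liu} itself holds under the hypotheses of Liu's volume theorem, for a precise set of dilation factors.

\begin{thm}\label{same}
Let $1\le k\le d\le D$, and let $P\subset V$ be a $d$-dimensional $(k-1)$-integral polytope in $k$-general position. If $m$ is prime to $N_k(P)$, then \eqref{Liu} holds. If it is not, then \eqref{Liu} fails for some $k$-face of $P$.
\end{thm}

This contains both of Liu's theorems: \eqref{Liu} for all $m$ when $N_k(P)=1$, and the volume theorem by taking leading coefficients along $m\equiv1\pmod{N_k(P)}$. For $k=1$ it applies to every integral polytope, in a suitable basis.

Between these two theorems there is a tradeoff between integrality conditions and dilates, which we determine completely. Put
$$\Sigma_r(P)=\sum_{y\in\Z^k}\frac{c_r(P_y;1)+c_r(P_y;-1)}2 .$$
When the slices are integral, this is the sum of their $r$th Ehrhart coefficients.

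\begin{thm}\label{optimal}
Let $1\le k<j\le d\le D$ and $I\subset\{1,\dots,k-1\}$. Let $\cP(I)$ be the class of $d$-dimensional integral polytopes $P\subset V$ in $k$-general position with $N_\ell(P)=1$ for all $\ell\in I$, and let
$$J=\{n:\ 1\le n<k,\ \ n\equiv j\ (\mathrm{mod}\ 2),\ \ n\notin I\}.$$
For a finitely supported real sequence $(a_s)_{s\ge1}$, the identity
\begin{equation}\label{rule}
c_j(P)=\sum_s a_s\,\Sigma_{j-k}(sP)
\end{equation}
holds for all $P\in\cP(I)$ if and only if
\begin{equation}\label{moments}
\sum_sa_ss^j=1\quad\text{and}\quad\sum_sa_ss^n=0\ \text{ for all }n\in J.
\end{equation}
Any $|J|+1$ dilates suffice for such an identity, and fewer never do. The conditions \eqref{moments} are already forced by the members of $\cP(I)$ with $N_k(P)=1$.
\end{thm}

With no higher integrality at all, the optimal number of dilates is therefore $\lceil k/2\rceil$ for even $j$ and $\lfloor k/2\rfloor+1$ for odd $j$. At the other extreme, Liu's formula $c_j(P)=\Sigma_{j-k}(P)$ holds throughout $\cP(I)$ exactly when $I$ contains every $n$ with $1\le n<k$ and $n\equiv j\pmod2$. So about half of the conditions in her volume theorem can be dropped, and none of the rest can. In particular, for $k=2$ and even $d=D\ge4$, the volume of any integral polytope in $2$-general position is the sum of the volumes of its lattice slices. The optimality concerns linear identities valid on a whole class; we do not characterize the individual polytopes that happen to satisfy \eqref{Liu}.

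Like Liu, we use the local formula of Berline and Vergne \cite{BV}, which goes back to McMullen \cite{mcmullen}. We apply it to two lattices at once, which replaces her signed decompositions. The dependence of Ehrhart coefficients on the lattice was studied by Gunnells and Rodriguez Villegas \cite{GV}, and sums of volumes of slices were analyzed with Fourier methods by Barvinok \cite{barvinok}. Degree bounds in the spirit of Proposition \ref{compare} are known for character sums over polytopes; see \cite{DM} and its references. The first assertion of Theorem \ref{same} for $k=1$ can also be derived by evaluating Chapoton's $q$-Ehrhart polynomial \cite{chapoton}, whose constant term is $1$ \cite[Corollary 7]{BK}, at roots of unity. Eliminating error terms by combining dilates is the idea of Richardson extrapolation.

The paper is organized as follows. Section \ref{examples} contains examples. In Section \ref{prelim} we compare Ehrhart coefficients for two lattices, and in Section \ref{slices} we collect facts on slices and projections. The three theorems are proved in Sections \ref{pfmain}, \ref{pfsame} and \ref{pfoptimal}.

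\section{Examples of the theorems}\label{examples}

In this section $D=d$.

\begin{ex}[Theorems \ref{main} and \ref{same}]
Let $k=1$ and
$$P=\conv\{(0,0,0),(1,0,0),(2,1,0),(3,0,1)\}.$$
This simplex is unimodular, and $N_1(P)=6$. The slices over $0$ and $3$ are lattice points. For $y=1,2$, the number $i(P_y,m)$ equals the number $p(m)$ of partitions of $m$ into parts of size at most $3$. If $m$ is prime to $6$, then $p(m)=(m+1)(m+5)/12$, and the right side of \eqref{Liu} is
$$2m(p(m)-1)+3m+1=\binom{m+3}3=i(P,m).$$
For $m=2$ it is $11$, whereas $i(P,2)=10$. The chambers $(0,1)$, $(1,2)$, $(2,3)$ have weights $\frac{47}{72}$, $\frac{19}{36}$, $\frac{47}{72}$, which add up to $c_1(P)=\frac{11}6$.
\end{ex}

\begin{ex}[Theorem \ref{main}]
Let $k=2$ and
$$P=\conv\{(0,0,0),(4,0,0),(3,3,0),(2,1,5)\}.$$
This is Liu's example \cite[Section 2]{liu} of the failure of her volume formula without $1$-integrality: the lattice slices have total length $8$, while $\vol(P)=10$. The lattice slices of $2P$ have total length $76$, and \eqref{high} gives $(76-2\cdot8)/6=10$.
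\end{ex}

\begin{ex}[Theorem \ref{optimal}]
Let $k=2$, and let $P$ be the unimodular simplex with vertices
$$(1,0,0,0),\ (3,1,0,0),\ (2,1,0,0),\ (-1,0,1,0),\ (-2,-1,0,1).$$
It is in $2$-general position but is not $1$-integral. The only interior lattice point of the pentagon $\pi_2(P)$ is the origin. In the last two coordinates, the slice there has vertices $(\frac12,0)$, $(\frac13,\frac13)$, $(0,\frac12)$. Its area is $\frac1{24}=\vol(P)$.
\end{ex}

\begin{ex}[General position is needed]
Let $P=[0,1]^k\times[0,t]^{d-k}$, with $t$ a positive integer, and let $k<j<d$. Each $\Sigma_{j-k}(sP)$ is a constant times $t^{j-k}$, while the polynomial $c_j(P)$ contains a term in $t^{j-k+1}$. Hence no identity \eqref{rule} holds for all these boxes.
\end{ex}

\section{Preliminaries}\label{prelim}

\subsection{The local formula}
Fix the standard scalar product on $V$. Let $\Gamma\subset\Q^D$ be a lattice of rank $D$, and let $F$ be a nonempty face of a rational polytope $Q$. Put $\Gamma_F=\Gamma\cap\lin(F)$, and let $\Gamma^F$ be the image of $\Gamma$ in $V/\lin(F)$. Let $\fcone(Q,F)$ be the cone of feasible directions of $Q$ at a relative interior point of $F$. The {\it transverse cone} $\mathfrak t(Q,F)$ is the image of $\aff(F)+\fcone(Q,F)$ in $V/\lin(F)$.

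Berline and Vergne \cite[Section 4 and Corollary 30]{BV} attach a number $\alpha(\mathfrak t,L)$ to each rational affine cone $\mathfrak t$ in a quotient of $V$ with lattice $L$. It is unchanged when $\mathfrak t$ is translated by an element of $L$. They prove that, for positive integers $s$, the coefficient of $s^j$ in the quasi-polynomial $\#(sQ\cap\Gamma)$ is
\begin{equation}\label{local}
c_j^\Gamma(Q;s)=\sum_{\dim F=j}\alpha\bigl(s\,\mathfrak t(Q,F),\Gamma^F\bigr)\,\vol_{\Gamma_F}(F),
\end{equation}
where the volume is normalized to $\Gamma_F$.

\subsection{Change of lattice}

\begin{lem}\label{change}
Let $\Gamma'\subset\Gamma$ have finite index. If $\Gamma'+\Gamma_F=\Gamma$ for every $j$-face $F$ of $Q$, then $c_j^\Gamma(Q;s)=[\Gamma:\Gamma']\,c_j^{\Gamma'}(Q;s)$ for all $s$.
\end{lem}

\begin{proof}
The hypothesis says that $\Gamma$ and $\Gamma'$ have the same image in $V/\lin(F)$. It also gives $\Gamma_F/\Gamma'_F\cong\Gamma/\Gamma'$, so $\vol_{\Gamma_F}(F)=[\Gamma:\Gamma']\vol_{\Gamma'_F}(F)$. Now compare \eqref{local} for the two lattices term by term.
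\end{proof}

Fix $k$, and let $\Lambda(m)=\Z^k\times\frac1m\Z^{D-k}$. For integers $s\ge0$ and $m\ge1$, define
\begin{equation}\label{T}
T_P(s,m):=\sum_{y\in\Z^k}i((sP)_y,m)=\#(sP\cap\Lambda(m)).
\end{equation}
The equality holds because $i(Q,m)=\#(Q\cap\frac1m\Lambda)$.

\begin{prop}\label{compare}
Let $P$ be any rational polytope and let $m\ge1$. Suppose that $\pi_k(\Lambda_F)+m\Z^k=\Z^k$ for all faces $F$ of dimension at least $h$. Then
$$i(sP,m)-m^kT_P(s,m)$$
is a quasi-polynomial in $s$ of degree less than $h$.
\end{prop}

\begin{proof}
Take $\Gamma=\frac1m\Lambda$ and $\Gamma'=\Lambda(m)$. The map $m\pi_k$ identifies $\Gamma/\Gamma'$ with $(\Z/m\Z)^k$. So the index is $m^k$, and Lemma \ref{change} applies to every $j\ge h$.
\end{proof}

\section{Properties of slices and projections}\label{slices}

From now on, $1\le k\le d$, the polytope $P$ is $d$-dimensional, integral and in $k$-general position, and $N=N_k(P)$. We write $\Int$ for relative interior. For each $k$-face $F$, fix a vertex $w_F$, let $A_F:\R^k\to\lin(F)$ be the inverse of $\pi_k$, and put $C_F=\fcone(P,F)\cap\ker\pi_k$. Note that $nA_F(\Z^k)\subset\Lambda$, where $n$ is the index of $F$. The next lemma extends facts from \cite[Section 7]{liu}.

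\begin{lem}\label{basic}
Let $y\in\pi_k(P)$.
\begin{enumerate}
\item[(i)] Every vertex of $P_y$ equals $w_F+A_F(y-\pi_k(w_F))$ for some $k$-face $F$ containing it. In particular, $NP_y$ is integral if $y\in\Z^k$.
\item[(ii)] If $y$ lies in a chamber $\sigma$, then the vertices of $P_y$ correspond bijectively to the $k$-faces $F$ with $\sigma\subset\pi_k(F)$. The feasible cone at the vertex corresponding to $F$ is $C_F$.
\item[(iii)] If $y\in\Int(\pi_k(P))$, then $\dim P_y=d-k$ and $\Int(P_y)=\Int(P)\cap\pi_k^{-1}(y)$. Otherwise $P_y$ is a single point, lying on a $(k-1)$-face of $P$.
\item[(iv)] If $P$ is $(k-1)$-integral, then so is $\pi_k(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be a vertex of $P_y$, and let $G$ be the face of $P$ with $v\in\Int(G)$. The feasible cone of $P_y$ at $v$ is $\fcone(P,G)\cap\ker\pi_k$. It contains no line, so $\pi_k$ is injective on $\lin(G)$. Hence $\dim G\le k$, and $G$ lies in a $k$-face. This proves (i).

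If $y\in\sigma$, then $\dim G=k$. Conversely, each $k$-face $F$ with $y\in\pi_k(F)$ meets $P_y$ in a single point, which is a vertex of $P_y$ lying in $\Int(F)$. Since $\sigma$ is connected and avoids the boundary of $\pi_k(F)$, the conditions $y\in\pi_k(F)$ and $\sigma\subset\pi_k(F)$ are equivalent. This proves (ii).

The polytope $\pi_k(P)$ is $k$-dimensional and has interior $\pi_k(\Int(P))$, which gives the first half of (iii). If $G$ is a facet of $\pi_k(P)$, then the face $P\cap\pi_k^{-1}(G)$ contains no $k$-face. So it has dimension $k-1$ and maps injectively onto $G$. This gives the second half.

For (iv), let $G$ be an $\ell$-face of $\pi_k(P)$ with $\ell<k$, and take an $\ell$-face $F$ of $P\cap\pi_k^{-1}(G)$. Then $\pi_k(\Lambda_F)\subset\Z^k\cap\lin(G)$, so $\pi_\ell$ maps the latter lattice onto $\Z^\ell$. Thus $\pi_\ell$ is injective on $G$, and $G$ has index $1$.
\end{proof}

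\begin{rem}\label{basis}
To put a polytope in $d$-general position, replace each coordinate $x_a$ by $x_a+\sum_{b>a}u_{ab}x_b$. For real $u_{ab}$, the spans of the first $\ell$ new coordinates fill a dense open subset of the Grassmannian. So the condition on each $\ell$-face is the nonvanishing of a nonzero polynomial in the $u_{ab}$, and some integer choice satisfies all of these conditions.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{pfmain}

Since $\Lambda\subset\Lambda(m)$, Ehrhart's theorem and \eqref{T} give
$$T_P(s,m)=\sum_{j=0}^de_j(m)s^j\qquad(s\ge0),\qquad e_0(m)=1.$$
Every face $F$ of dimension at least $k$ contains a $k$-face, so $\pi_k(\Lambda_F)\supset N\Z^k$. Proposition \ref{compare} with $h=k$ therefore shows that
\begin{equation}\label{key}
e_j(m)=c_j(P)\,m^{j-k}\qquad\text{if }k\le j\le d\text{ and }\gcd(m,N)=1.
\end{equation}
We now separate the powers of $m$. Let
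$$\Phi_r(s;u)=\sum_{y\in\Z^k}c_r((sP)_y;u).$$

\begin{lem}\label{separate}
Let $u$ be an integer prime to $N$. For $0\le n<k$ there are numbers $f_{n,r}(u)$ such that $e_n(m)=\sum_{r=0}^{d-k}f_{n,r}(u)m^r$ for all positive $m\equiv u\pmod N$. For $0\le r\le d-k$ and all integers $s\ge0$,
\begin{equation}\label{Phi}
\Phi_r(s;u)=c_{r+k}(P)\,s^{r+k}+\sum_{n=0}^{k-1}f_{n,r}(u)\,s^n.
\end{equation}
\end{lem}

\begin{proof}
Let $m\equiv u\pmod N$. By Lemma \ref{basic}(i),(iii) applied to $sP$, we have $T_P(s,m)=\sum_{r=0}^{d-k}\Phi_r(s;u)m^r$; this is also clear for $s=0$. By Lagrange interpolation, $e_n(m)$ is a fixed linear combination of $T_P(0,m),\dots,T_P(d,m)$. This gives the first claim. For the second, use \eqref{key} and compare coefficients of $m^r$ in $T_P(s,m)=\sum_je_j(m)s^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sum $\sum_{s=0}^k(-1)^{k-s}\binom ks s^j$ equals $k!\,S(j,k)$, which is zero for $j<k$ and positive for $j\ge k$. Hence \eqref{count} follows from \eqref{key}, and \eqref{high} follows from \eqref{Phi} with $u=1$.

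Since $P$ is in $j$-general position for all $j\le k$, it remains only to prove $c_k(P)=W_k(P)$. For a $k$-face $F$ and $z\in\Z^k$, put $\phi_F(z)=\alpha(A_F(z)+C_F,\Lambda)$. This function is invariant under translation by $N\Z^k$. By \eqref{local} and Lemma \ref{basic}(i),(ii), for a chamber $\sigma$ and $y\in s\sigma\cap\Z^k$,
$$c_0((sP)_y;1)=\sum_{F:\ \sigma\subset\pi_k(F)}\phi_F\bigl(y-s\pi_k(w_F)\bigr).$$
The average of the term indexed by $F$ over any block is the average of $\phi_F$ over $(\Z/N\Z)^k$. So $\tau(\sigma)$ is well defined. If all the faces in this sum have index $1$, then the slices are integral and $\tau(\sigma)=1$.

The numbers $c_0((sP)_y;1)$ are bounded uniformly in $s\ge1$ and $y\in\Z^k$. This follows from \eqref{local}, because the slices have boundedly many vertices, these lie in $\frac1N\Lambda$, and their feasible cones come from a finite list. Now tile $\Z^k$ by blocks. The number of blocks contained in $s\sigma$ is $N^{-k}\vol(\sigma)s^k+O(s^{k-1})$, and only $O(s^{k-1})$ blocks meet $s\pi_k(P)$ without lying in a dilated chamber. Therefore
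$$\Phi_0(s;1)=W_k(P)s^k+O(s^{k-1}).$$
Comparing with \eqref{Phi} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{same}}\label{pfsame}

Each integrality condition controls one of the coefficients $e_n(m)$ not covered by \eqref{key}.

\begin{lem}\label{level}
Suppose that $1\le n<k$ and $N_n(P)=1$. Then $e_n(m)=c_n(P)=\vol(\pi_n(P))$ for all $m\ge1$. In particular, $f_{n,r}(u)=0$ for $r\ge1$.
\end{lem}

\begin{proof}
Let $P'$ be obtained from $P$ by multiplying the last $D-k$ coordinates by $m$. Then $T_P(s,m)=i(P',s)$, so $e_n(m)=c_n(P')$. The stretching maps $\Lambda$ into itself and does not change $\pi_n$. Hence $P'$ is integral and in $n$-general position, with $N_n(P')=1$ and $\pi_n(P')=\pi_n(P)$. All the weights in $W_n(P')$ are $1$, so Theorem \ref{main} gives $c_n(P')=\vol(\pi_n(P))$. The case $m=1$ gives $c_n(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{same}]
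Let $Q=\pi_k(P)$, let $v_0=1$, and let $v_n=\vol(\pi_n(P))$ for $1\le n\le k$. Formula \eqref{Liu} can be rewritten as
\begin{equation}\label{rewrite}
i(P,m)-m^kT_P(1,m)=i(Q,m)-m^ki(Q,1).
\end{equation}
By Lemma \ref{basic}(iv) and Theorem \ref{main}, we have $i(Q,m)=\sum_{n\le k}v_nm^n$. So the right side of \eqref{rewrite} is $\sum_{n<k}v_n(m^n-m^k)$. By Lemma \ref{level}, the left side is this same sum plus
\begin{equation}\label{defect}
\sum_{j=k}^d\bigl(c_j(P)m^j-e_j(m)m^k\bigr).
\end{equation}
If $m$ is prime to $N$, then \eqref{defect} vanishes by \eqref{key}.

Otherwise some prime $p$ divides both $m$ and the index of a $k$-face $F$. Apply the computation above to $F$ in place of $P$. Then \eqref{defect} is $m^k$ times the difference between the volumes of $F$ normalized to $\Lambda_F$ and to $\Lambda(m)\cap\lin(F)$. Choose $z\in\Z^k\setminus\pi_k(\Lambda_F)$ with $pz\in\pi_k(\Lambda_F)$. The vector $A_F(z)$ lies in $\Lambda(m)$ but not in $\Lambda$. So the second lattice strictly contains the first, and \eqref{Liu} fails for $F$.
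\end{proof}

\section{Proof of Theorem \ref{optimal}}\label{pfoptimal}

Fix $j$ with $k<j\le d$, and put $r=j-k\ge1$. For $0\le n<k$, let
$$f_n(P)=\tfrac12\bigl(f_{n,r}(1)+f_{n,r}(-1)\bigr).$$

\subsection{Parity}

\begin{lem}\label{parity}
If $P\in\cP(I)$, then for all integers $s\ge1$,
$$\Sigma_r(sP)=c_j(P)s^j+\sum_{n\in J}f_n(P)s^n.$$
\end{lem}

\begin{proof}
By \eqref{Phi}, we must show that $f_n(P)=0$ for $n\notin J$. This holds for $n=0$ because $e_0(m)=1$, and for $n\in I$ by Lemma \ref{level}.

Ehrhart--Macdonald reciprocity \cite[Section 4.6]{stanley} states that $\#(\Int(mQ)\cap\Lambda)=(-1)^{\dim Q}\,i(Q,-m)$ for every rational polytope $Q$. We apply it first to $P$ with the lattice $\Lambda(m)$, and then to the slices. With Lemma \ref{basic}(iii), this gives
$$\sum_{\ell=0}^de_\ell(m)(-s)^\ell=(-1)^d\#(\Int(sP)\cap\Lambda(m))=(-1)^k\sum_{y\in\Int(s\pi_k(P))\cap\Z^k}i((sP)_y,-m).$$
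Take $m\equiv1\pmod N$ and compare coefficients of $m^r$. The boundary slices are points, so they do not contribute to $\Phi_r$. We obtain
$$c_j(P)(-s)^j+\sum_{n<k}f_{n,r}(1)(-s)^n=(-1)^{j}\,\Phi_r(s;-1).$$
By \eqref{Phi}, this means that $f_{n,r}(1)=(-1)^{j-n}f_{n,r}(-1)$. So $f_n(P)=0$ when $j-n$ is odd.
\end{proof}

\subsection{The remaining terms do not vanish}

\begin{prop}\label{witness}
Let $1\le n<k$ and $n\equiv j\pmod2$. There is a $d$-dimensional integral polytope $P\subset V$ in $k$-general position such that $f_n(P)\neq0$ and $N_\ell(P)=1$ for all $\ell\ne n$ with $1\le\ell\le k$.
\end{prop}

\begin{proof}
Let $\gamma(t)=(t,t^2,\dots,t^D)$. Put $t_0=-n(n+1)/2$ and $t_a=a$ for $1\le a\le j$. Among these nodes, $\{t_0,\dots,t_n\}$ is the only subset of size $n+1$ with sum zero. Let $R$ be the $j$-simplex with vertices $\gamma(t_0),\dots,\gamma(t_j)$.

{\it Step 1: raising the dimension.} Call a finite set {\it generic} if, for every $\ell\le k$, any $\ell+1$ of its points have affinely independent images under $\pi_\ell$. A polytope of dimension at least $k$ with generic vertex set is in $k$-general position. By the Vandermonde determinant, $R$ is such a polytope.

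Let $Q$ be a rational polytope with generic vertex set and $k\le\dim Q<d$. A new point keeps a generic set containing these vertices generic, provided that it avoids finitely many hyperplanes. None of these hyperplanes contains $\aff(Q)$, since $\pi_k(\aff(Q))=\R^k$. We can therefore add a rational point $p\notin\aff(Q)$, and then a rational point $p'$ such that the open segment $(p,p')$ meets $\Int(Q)$, while preserving genericity. In terms of indicator functions,
$$[Q]=[\conv(Q,p)]+[\conv(Q,p')]-[\conv(Q,p,p')].$$
Iterating, we get
\begin{equation}\label{signed}
[R]=\sum_\nu\pm[P_\nu],
\end{equation}
where the $P_\nu$ are rational $d$-polytopes in $k$-general position.

{\it Step 2: rescaling.} For $1\le\ell\le k$, the space $\lin(F)$ of each $\ell$-face $F$ of $R$ or of a $P_\nu$ is the row space of a matrix $(\mathrm{Id}_\ell\ \ H_F)$. Let $q$ be a common denominator of all the matrices $H_F$ and of all the vertices. For a positive integer $M$, let $g_M$ multiply the $a$th coordinate by
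$$M_a=\begin{cases}q^a&\text{if }a<n\text{ or }a=n+1,\\ q^aM&\text{otherwise.}\end{cases}$$
Then $qM_a$ divides $M_b$ whenever $a<b$ and $(a,b)\ne(n,n+1)$. The map $g_M$ multiplies the entry of $H_F$ in position $(a,b)$, where $a\le\ell<b$, by $M_b/M_a$. Hence $g_MR$ and all $g_MP_\nu$ are integral and in $k$-general position, and they have $N_\ell=1$ for every $\ell\le k$ other than $n$.

In particular they have $N_k=1$. For such a polytope $Q$, the function $T_Q(s,m)$ is a polynomial in $s$ and $m$, and $f_n(Q)$ is its coefficient of $s^nm^r$. By \eqref{T} and \eqref{signed},
$$f_n(g_MR)=\sum_\nu\pm f_n(g_MP_\nu).$$
So it suffices to find $M$ with $f_n(g_MR)\ne0$.

{\it Step 3: letting $M$ grow.} Let $X$ be a uniformly distributed point of $R$, and let $\mu$ be the density of $\pi_k(X)$. Then $\mu(y)$ is proportional to the $r$-dimensional volume of $R_y$. It is continuous inside $\pi_k(R)$ by Brunn's concavity theorem, and it tends to $0$ at the boundary, where the slices are points. So $\mu$ is continuous on $\R^k$.

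Let $\Gamma_M=\prod_{a\le k}M_a^{-1}\Z$. Since $\dim R=k+r$, the number $\Sigma_r(s\,g_MR)$ is the total $r$-dimensional volume of the lattice slices of $s\,g_MR$. Up to a positive factor independent of $s$, it equals
$$p_M(s)=\det(\Gamma_M)\sum_{y\in\Gamma_M}s^{j-k}\mu(y/s).$$
By \eqref{Phi}, $p_M$ is a polynomial of degree at most $j$ on the positive integers, and its coefficient of $s^n$ is a positive multiple of $f_n(g_MR)$.

Let $\rho(x)=(x_1,\dots,x_{n-1},x_{n+1})$, let $\mu'$ be the density of $\rho(X)$, and let $\Gamma=\prod_a q^{-a}\Z\subset\R^n$, where $a$ runs over $1,\dots,n-1,n+1$. As a marginal of $\mu$, the function $\mu'$ is continuous. As $M\to\infty$, the sums over the other $k-n$ coordinates are Riemann sums, so
$$p_M(s)\longrightarrow p(s):=\det(\Gamma)\sum_{y\in\Gamma}s^{j-n}\mu'(y/s)$$
for each positive integer $s$. The degrees are bounded, so $p$ is a polynomial and the coefficients converge. It remains to show that $s^n$ occurs in $p$.

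{\it Step 4: Poisson summation.} The $\Gamma$-periodization of $s^{j-n}\mu'(y/s)$ is continuous. By Fej\'er's theorem, $p(s)$ is the limit of the Fej\'er means of $\sum_{\xi\in\Gamma^*}h_\xi(s)$, where $\Gamma^*$ is the dual lattice and
$$h_\xi(s)=s^j\,\mathbb E\bigl[\exp\bigl(2\pi\sqrt{-1}\,s\,\xi\cdot\rho(X)\bigr)\bigr].$$
Put $u_\xi(t)=\xi\cdot\rho(\gamma(t))$ and $\omega_a=2\pi\sqrt{-1}\,u_\xi(t_a)$. The Hermite--Genocchi formula for divided differences gives
$$h_\xi(s)=j!\sum_\omega\operatorname*{Res}_{w=\omega}\frac{e^{sw}}{\prod_{a=0}^j(w-\omega_a)},$$
where $\omega$ runs over the distinct values of the $\omega_a$. Each $u_\xi(t_a)$ is an integer, so $e^{s\omega}=1$. Thus $h_\xi$ is a polynomial on the positive integers, and a pole of order $\ell+1$ contributes a polynomial of degree $\ell$.

We have $h_0(s)=s^j$. For $\xi\ne0$, the polynomial $u_\xi$ is nonconstant, has degree at most $n+1$, and has no term in $t^n$. So it takes a given value at no more than $n+1$ nodes. If it does so at $n+1$ nodes, then these nodes sum to zero, and hence they are $t_0,\dots,t_n$. This happens exactly when $u_\xi$ is a multiple of $\prod_{a\le n}(t-t_a)$ plus a constant. The corresponding $\xi$ are the nonzero elements of a rank one lattice $\Z\xi^0\subset\Gamma^*$.

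Consequently, $s^n$ occurs in $h_\xi$ only for $\xi=\lambda\xi^0$ with $\lambda\in\Z\setminus\{0\}$. Its coefficient there is
$$\frac{j!}{n!}\prod_{b>n}(\omega_0-\omega_b)^{-1}=\kappa\,\lambda^{-(j-n)},$$
where $\kappa\ne0$ does not depend on $\lambda$. Since $j-n$ is even and at least $2$, these coefficients are absolutely summable. The Fej\'er means are polynomials in $s$ of degree at most $j$, so they converge coefficientwise, and their weights lie in $[0,1]$ and tend to $1$. The coefficient of $s^n$ in $p$ is therefore $2\kappa\,\zeta(j-n)\ne0$.
\end{proof}

\subsection{Final calculation}

\begin{proof}[Proof of Theorem \ref{optimal}]
By Lemma \ref{parity}, the conditions \eqref{moments} imply \eqref{rule}.

Conversely, suppose that \eqref{rule} holds for all $P\in\cP(I)$ with $N_k(P)=1$. This class is closed under dilation. Applying \eqref{rule} to $tP$ and using Lemma \ref{parity}, we get
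$$c_j(P)\Bigl(1-\sum_sa_ss^j\Bigr)t^j=\sum_{n\in J}f_n(P)\Bigl(\sum_sa_ss^n\Bigr)t^n$$
for all positive integers $t$. So every coefficient on both sides vanishes. For each $n\in J$, Proposition \ref{witness} gives a member of the class with $f_n(P)\ne0$.

For a member with $c_j(P)\ne0$, take $P=\conv\{\gamma(0),\dots,\gamma(d)\}$. On an $\ell$-face $F$, the divided differences of $\gamma$ of orders $1,\dots,\ell$ are vectors of $\Lambda_F$ whose first $\ell$ coordinates form a unitriangular matrix. So $P$ is $d$-integral, and $c_j(P)=\vol(\pi_j(P))>0$. This proves \eqref{moments}.

Finally, by Descartes' rule of signs, a square matrix $(s^n)$ with distinct positive numbers $s$ and distinct exponents $n$ is invertible. Hence \eqref{moments} has a solution supported on any given set of $|J|+1$ positive integers. On a smaller set, the homogeneous equations force $a_s=0$ for all $s$, contradicting the first equation.
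\end{proof}

\begin{rem}
Allowing terms $\Sigma_{r'}(sP)$ with $r'\ne j-k$ in \eqref{rule} does not reduce the number of dilates. Suppose $N_k(P)=1$, and multiply the last $D-k$ coordinates by $m$. This preserves the integrality conditions, multiplies $\Sigma_{r'}(sP)$ by $m^{r'}$, and by \eqref{key} multiplies $c_j(P)$ by $m^{j-k}$. Extracting the coefficient of $m^{j-k}$ leaves an identity of the form \eqref{rule}.
\end{rem}

\end{document}
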